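\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\bbx}{\mathcal B_1(X)}
\newcommand{\sot}{\ensuremath{\mathtt{SOT}}}
\newcommand{\sote}{\ensuremath{\mathtt{SOT}^*}}
\newcommand{\pss}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\title[Typical contractions and unconditional bases]
{Hyperinvariant subspaces of typical contractions on spaces with an unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

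\begin{document}

\begin{abstract}
Let $X$ be a complex Banach space with a $1$-unconditional basis and a separable dual, such that $X$ or $X^*$ has finite cotype. We prove that a typical contraction on $X$, in the Baire category sense for the Strong$^*$ Operator Topology, has a non-trivial hyperinvariant subspace. So the generic Invariant Subspace Problem, raised by Grivaux, Matheron and Menet for $\ell_p$, has a positive answer for this topology on every superreflexive space with a $1$-unconditional basis, and also on spaces such as Tsirelson's. The same holds on $Y\oplus_p\ell_p$, $1<p<\infty$, for every separable reflexive space $Y$ with the Approximation Property. The proof uses no self-similarity of the space, no polynomial boundedness, and no knowledge of the typical spectrum.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The generic Invariant Subspace Problem}
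Let $X$ be an infinite-dimensional complex Banach space with separable dual, and let $\bbx$ be the set of its contractions. We write \sot\ for the Strong Operator Topology and \sote\ for the Strong$^*$ Operator Topology, in which $T_i\to T$ means that $T_i\to T$ and $T_i^*\to T^*$ pointwise in norm. Both are Polish on $\bbx$. A property is \emph{typical} if the contractions that have it form a comeager set. A closed subspace is \emph{hyperinvariant} for $T$ if it is invariant under every operator commuting with $T$.

The theory started on Hilbert space, with Eisner \cite{E} and Eisner--M\'atrai \cite{EM}. Grivaux, Matheron and Menet \cite{GMM1} then asked whether a typical contraction on $\ell_p$ has a non-trivial invariant subspace. This question is the motivation behind \cite{GM} and behind the comparison of operator topologies in \cite{GMM2}, our starting point; see \cite{Gi} for positive contractions. It makes sense on any space.

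\begin{question}\label{Q}
On which spaces $X$ does a typical contraction have a non-trivial invariant subspace?
\end{question}

It is now known that some operators on $\ell_2$ have no non-trivial hyperinvariant subspace although they are not scalar \cite{OAI}, and that some have no non-trivial invariant subspace at all (\cite{ISP}; see \cite{Tao} for an exposition and \cite{LP} for reflexive $L_p$-spaces). So Question \ref{Q} asks whether such counterexamples can be the rule, or must remain exceptional.

On $\ell_2$, the spectrum of an \sote-typical contraction is the closed unit disk, and the Brown--Chevreau--Pearcy Theorem \cite{BCP} provides an invariant subspace. It does not provide a hyperinvariant one. Its Banach space version, due to Ambrozie and M\"uller \cite{AM}, requires polynomial boundedness, which fails for typical contractions already on $\ell_p$, $p\ne2$ (see \cite{GMM1}).

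Beyond $\ell_p$ there is a more basic difficulty. Typical properties on $\ell_p$ are usually obtained by adding a well-chosen direct summand to a finite matrix. On a general sequence space, the sum of two contractions acting on disjoint sets of coordinates need not be a contraction, and the space need not even be isomorphic to its square. One has no description of the contractions close to a given one, and it is not even clear what the typical spectral radius is.

\subsection{Main results}
Our main theorem shows that no such information is needed. A basis $(e_j)_{j\ge0}$ is \emph{$1$-unconditional} if every diagonal operator with entries of modulus at most $1$ is a contraction.

\begin{theorem}\label{A}
Let $X$ be a complex Banach space with a $1$-unconditional basis and a separable dual. Assume that $X$ or $X^*$ has finite cotype. Then a typical $T\in(\bbx,\sote)$ has a non-trivial hyperinvariant subspace.
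\end{theorem}

This applies to \emph{every} superreflexive space with a $1$-unconditional basis, for instance to reflexive Orlicz sequence spaces and to $\ell_p(\ell_q)$, $1<p,q<\infty$. It also applies to the Lorentz spaces $d(w,p)$ with $1<p<\infty$, to Tsirelson's space and its dual, and to $c_0$. The case $X=\ell_p$, $1<p<\infty$, is the question of \cite{GMM1} for \sote. The conclusion passes to \sot\ whenever the two topologies are similar in the sense of \cite{GMM2}, as they are on $\ell_p$, $p>2$, by \cite[Theorem 1.2]{GMM2}.

The method also reaches spaces with no unconditional basis.

\begin{theorem}\label{B}
Let $Y$ be a separable reflexive complex Banach space with the Approximation Property, let $1<p<\infty$, and let $X:=Y\oplus_p\ell_p$. Then a typical $T\in(\bbx,\sote)$ has a non-trivial hyperinvariant subspace.
\end{theorem}

We do not settle Question \ref{Q} for arbitrary spaces, and our proofs use both the complex scalars and the topology \sote.

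\subsection{About the proofs}
Fix $e\in X$ and $e^*\in X^*$. We look for entire functions $g_k,h_k$ such that $g_k(T)e$ and $h_k(T)^*e^*$ have non-zero limits, whereas $\|(g_kh_k)(T)\|\to0$. This is an approximate form of the zero divisor method, which goes back to Wermer \cite{We}. The functions are built by successive corrections, following the scheme of S.~Brown \cite{Br}. A correction has three ingredients.

First, a small perturbation of a finite rank operator makes any of its invariant subspaces a spectral one, a familiar fact in the stability theory of \cite{GLR}. We exploit it to make $g_kh_k$ small \emph{as a power series}. No later change of the operator can affect this.

Second, rotating one coordinate preserves Baire category. If typical operators have no eigenvalue, this forces one coefficient of the resolvent to omit two half-lines. We deduce a von Neumann inequality for this single coefficient, on the disk whose radius is the (unknown) spectral radius. The argument is inspired by Clark's rank one perturbations \cite{Cl}.

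Third, the resulting error has to be cancelled \emph{exactly}, in finite dimension and without leaving $\bbx$. We take approximate eigenvectors from a nearby typical operator, move their eigenvalues with a diagonal contraction, and couple them weakly. Vitushkin's localization of Cauchy transforms (see \cite{Ga}) shows that for $n$ vectors, couplings of size $n^{-\beta}$ suffice for any $\beta<1/2$. Finite cotype ensures that such couplings can be realized by an operator of small norm. Lozanovskii's factorization \cite{Lo} plays here the role of Zenger's lemma in \cite{AM}.

\subsection{Organization of the paper}
The three ingredients occupy Sections \ref{S2}, \ref{S3} and \ref{S4}. Theorem \ref{A} is proved in Section \ref{S5}. Section \ref{S6} contains the proof of Theorem \ref{B} and two questions.

\subsection{Notation}
From now on $\bbx$ carries the topology \sote. The spectral radius of $T$ is $r(T)$, and $x^*\otimes x$ is the operator $z\mapsto\pss{x^*}{z}x$. We set $\Db_\rho:=\{|z|\le\rho\}$. For an entire function $g=\sum a_nz^n$, let
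\[ \|g\|_\rho:=\max_{\Db_\rho}|g|\qquad\text{and}\qquad\|g\|_W:=\sum|a_n|. \]
Then $\|g(T)\|\le\|g\|_W$ for $T\in\bbx$, and $T\mapsto g(T)$ is \sote-continuous on $\bbx$. The letter $q$ always denotes a polynomial. Measures are complex measures on $\C$, with the total variation norm.

We call $T$ \emph{diagonalizable} if it is annihilated by a polynomial with simple roots. In that case, each functional $q\mapsto\pss{y}{q(T)x}$ is given by a finitely supported measure. Every finite rank operator is a norm limit of diagonalizable finite rank operators.

In a space with a $1$-unconditional basis, $P_I$ is the projection on the coordinates in $I$, and $P_N:=P_{\{0,\dots,N\}}$. A vector $x$, a functional $y$ or an operator $B$ is \emph{supported on $I$} if $P_Ix=x$, $P_I^*y=y$ or $P_IBP_I=B$, respectively.

\section{A criterion for typical hyperinvariant subspaces}\label{S2}

In this section $X$ is any infinite-dimensional complex Banach space with separable dual, and $e\in X$, $e^*\in X^*$ are fixed and non-zero. We say that $(x,y)\in X\times X^*$ is an \emph{annihilating pair} for $T$ if $\pss{y}{T^nx}=0$ for all $n\ge0$.

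\subsection{From annihilating pairs to small products}

\begin{lemma}\label{lock}
Let $\U\subseteq\bbx$ be open, let $T\in\U$ have finite rank with $\|T\|<1$, and let $(x,y)$ be an annihilating pair for $T$. For every $\eps>0$, there are entire functions $g,h$ and a non-empty open set $\U'\subseteq\U$ such that $\|gh\|_W\le\eps^2$ and
\[ \|g(S)e-x\|<\eps,\qquad\|h(S)^*e^*-y\|<\eps\qquad\text{for all }S\in\U'. \]
\end{lemma}

\begin{proof}
Write $X=E\oplus F$, where $E$ is finite-dimensional and contains $e$, $x$ and the range of $T$, and $F$ is closed and contained in $\ker T\cap\ker e^*\cap\ker y$. Operators and functionals on $E$ are extended by $0$ on $F$. We first make two perturbations, which can be taken arbitrarily small in norm.

The space $M:=\operatorname{span}\{T^nx;\ n\ge0\}\subseteq E$ is $T$-invariant, and $y$ vanishes on it. Choose a basis of $E$ that starts with a basis of $M$ and makes $T_{|E}$ upper triangular. Perturbing the diagonal, we get an operator $T_1$ on $E$ with simple eigenvalues, for which $(x,y)$ is still annihilating. Let $Q'_1,\dots,Q'_d$ be its spectral projections.

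Each of the conditions $Q'_iWe\neq0$ and $e^*\circ W^{-1}Q'_i\ne0$ fails only on a proper algebraic subset of $GL(E)$. So some $W$ close to the identity satisfies all of them. Put
\[ T_2:=W^{-1}T_1W,\qquad x':=W^{-1}x,\qquad y':=y\circ W. \]
We may assume that $T_2\in\U$, $\|x'-x\|<\eps$ and $\|y'-y\|<\eps$. The pair $(x',y')$ is annihilating for $T_2$.

Let $\alpha_1,\dots,\alpha_d$ be the eigenvalues of $T_2$ on $E$, and let $Q_1,\dots,Q_d$ be the corresponding rank one projections. Since $Q_ie\ne0$ and $e^*\circ Q_i\neq0$, we have $\pss{e^*}{Q_ie}\ne0$ and we can write
\[ x'=\sum_ia_i\,Q_ie,\qquad y'=\sum_ib_i\;e^*\circ Q_i. \]
As $Q_i$ is a polynomial in $T_2$ on $E$, we get $0=\pss{y'}{Q_ix'}=a_ib_i\pss{e^*}{Q_ie}$, so $a_ib_i=0$. Changing $x'$ slightly, we may assume that for each $i$, exactly one of $a_i,b_i$ is zero.

Set $g_0(z):=\prod_{a_i=0}(z-\alpha_i)$ and $h_0(z):=\prod_{b_i=0}(z-\alpha_i)$, and let $\kappa:=\eps^2/\|g_0h_0\|_W$. By Lagrange interpolation, there is a polynomial $\phi$ such that
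\[ g_0(\alpha_i)\exp\phi(\alpha_i)=a_i\ \text{ if }a_i\ne0,\qquad
\kappa\,h_0(\alpha_i)\exp(-\phi(\alpha_i))=b_i\ \text{ if }b_i\neq0. \]
Let $g:=g_0\exp\phi$ and $h:=\kappa h_0\exp(-\phi)$. Then $\|gh\|_W=\eps^2$, $g(T_2)e=x'$ and $h(T_2)^*e^*=y'$. A small enough neighbourhood $\U'$ of $T_2$ has the required property.
\end{proof}

\subsection{The correction property}

\begin{definition}\label{corr}
An open set $\V\subseteq\bbx$ has the \emph{correction property} if there is a constant $C$ such that the following holds. For every non-empty open set $\U\subseteq\V$, every $\eps>0$ and all entire functions $g,h$ with $\|gh\|_W\le\eps^2$, there are $T_0\in\U$, a finite rank operator $T\in\U$ with $\|T\|<1$, and an annihilating pair $(x,y)$ for $T$, such that
\[ \|x-g(T_0)e\|\le C\eps\qquad\text{and}\qquad\|y-h(T_0)^*e^*\|\le C\eps. \]
\end{definition}

\begin{proposition}\label{game}
If $\V$ has the correction property, then the operators with a non-trivial hyperinvariant subspace are comeager in $\V$.
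\end{proposition}

\begin{proof}
We describe a winning strategy for player II in the Banach--Mazur game in $\V$ (see \cite[Theorem 8.33]{Ke}). Let $\eps_k:=2^{-k}/(4C+4)$. Player II answers the move $\U_k$ of player I by a non-empty open set $\U'_k\subseteq\U_k$, and records $x_k\in X$, $y_k\in X^*$ and entire functions $g_k,h_k$ such that, for all $S\in\U'_k$,
\begin{equation}\label{ind}
\|g_kh_k\|_W\le\eps_k^2,\qquad\|g_k(S)e-x_k\|<\eps_k,\qquad\|h_k(S)^*e^*-y_k\|<\eps_k.
\end{equation}

By Definition \ref{corr} with $g=h=0$, the set $\U_0$ contains a finite rank operator of norm less than $1$. Take a unit vector $x_0$ in its kernel and a unit functional $y_0$ with $\pss{y_0}{x_0}=0$. This is an annihilating pair, so Lemma \ref{lock} provides $\U'_0$, $g_0$ and $h_0$.

When I plays $\U_{k+1}\subseteq\U'_k$, apply the correction property to $\U_{k+1}$, $\eps_k$, $g_k$, $h_k$. It gives a finite rank operator in $\U_{k+1}$, of norm less than $1$, with an annihilating pair $(x_{k+1},y_{k+1})$. By \eqref{ind} at $S=T_0$,
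\[ \|x_{k+1}-x_k\|\le(C+1)\eps_k\qquad\text{and}\qquad\|y_{k+1}-y_k\|\le(C+1)\eps_k. \]
Lemma \ref{lock}, applied with $\eps_{k+1}$, then provides $\U'_{k+1}$, $g_{k+1}$ and $h_{k+1}$.

Since $\sum_k(C+1)\eps_k=1/2$, the sequences $(x_k)$ and $(y_k)$ have non-zero limits $x$ and $y$. Let $T\in\bigcap_k\U'_k$. If $A$ commutes with $T$, then by \eqref{ind},
\[ \pss{y}{Ax}=\lim_k\,\pss{h_k(T)^*e^*}{A\,g_k(T)e}=\lim_k\,\pss{e^*}{A\,(g_kh_k)(T)e}=0. \]
So the closure of $\{Ax;\ AT=TA\}$ is a hyperinvariant subspace for $T$ that contains $x$ and lies in $\ker y$.
\end{proof}

\section{A von Neumann inequality for one coefficient}\label{S3}

Assume now that $\pss{e^*}{e}=1$, and for real $\theta$ set
\[ R_\theta:=\mathrm{Id}+(\omega_\theta-1)\,e^*\otimes e,\qquad\text{where }\omega_\theta:=\exp(i\theta). \]

\begin{proposition}\label{vN}
Let $T$ be a bounded operator on $X$, let $\rho>0$ with $\rho\ge r(T)$, and let $0<\theta_0<\pi$. Assume that for a dense set of $\theta\in(-\theta_0,\theta_0)$, the operator $R_\theta T$ has no eigenvalue of modulus greater than $\rho$. Then, for every entire function $f$,
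\[ |\pss{e^*}{f(T)e}|\le\frac{\|f\|_\rho}{\sin(\theta_0/2)}. \]
\end{proposition}

\begin{proof}
For $|z|<1/\rho$, let $v(z):=(\mathrm{Id}-zT)^{-1}e$, $F(z):=\pss{e^*}{v(z)}$ and $G:=2F-1$. Note that $G(0)=1$. From $zTv(z)=v(z)-e$ we get
\[ zR_\theta Tv(z)=v(z)+\bigl((\omega_\theta-1)F(z)-\omega_\theta\bigr)e. \]
For $0<|\theta|<\theta_0$, the last term vanishes exactly when $G(z)=-i\cot(\theta/2)$. In that case $z\ne0$, and $1/z$ is an eigenvalue of $R_\theta T$. So the range of $G$ misses a dense subset of
\[ \Gamma:=\{it;\ t\in\mathbb R,\ |t|\ge\Lambda\},\qquad\text{where }\Lambda:=\cot(\theta_0/2). \]
This range is open or equal to $\{1\}$, hence it misses all of $\Gamma$.

It follows that $G^2+\Lambda^2$ omits $(-\infty,0]$, so it has a holomorphic square root $H$ with $\operatorname{Re}H>0$. Put $w:=H+G$. Then $H-G=\Lambda^2/w$, whence
\[ 2\operatorname{Re}H=\bigl(1+\Lambda^2/|w|^2\bigr)\operatorname{Re}w. \]
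Thus both $H+G$ and $H-G$ have positive real part, and they are real at $0$. By Herglotz's Theorem, there are positive measures $\nu_\pm$ on $\{|\zeta|=\rho\}$ such that
\[ \frac{H(z)\pm G(z)}2=\int\frac{1+z\zeta}{1-z\zeta}\,d\nu_\pm(\zeta). \]
The measure $\nu:=\nu_+-\nu_-$ satisfies $\int d\nu=1$ and $\|\nu\|\le H(0)=1/\sin(\theta_0/2)$. Subtracting the two formulas gives $F(z)=\int(1-z\zeta)^{-1}d\nu(\zeta)$. So $\pss{e^*}{T^ne}=\int\zeta^nd\nu$ for all $n\ge0$, and the result follows.
\end{proof}

\section{Exact representations by almost diagonal matrices}\label{S4}

A finitely supported measure may be small as a functional on the disk algebra and yet have a huge total variation. Such a measure cannot be represented by a diagonal matrix and two small vectors. We show that a very small subdiagonal is enough to remedy this.

\begin{proposition}\label{rep}
For every $\beta\in(0,1/2)$ there is a constant $K$ with the following property. Let $0<\rho<\rho'$ and $m>0$, and let $\mu$ be a finitely supported measure such that $|\int q\,d\mu|\le m\|q\|_\rho$ for all $q$. Then, for every large enough $n$, one can find
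\begin{itemize}
\item an integer $d<n$ and scalars $c_1,\dots,c_d$ with $\sum|c_k|\le Km$;
\item a lower bidiagonal $n\times n$ matrix $J$, with diagonal entries $z_1,\dots,z_n\in\Db_{\rho'}$ and subdiagonal entries $\sigma_1,\dots,\sigma_{n-1}\in\{0,n^{-\beta}\}$, where $\sigma_k=0$ for $k\le d$;
\item vectors $a,b\in\C^n$ whose first $d$ coordinates are $0$, with $\|a\|_{\ell_1},\|b\|_{\ell_1}\le\sqrt m$;
\end{itemize}
such that
\[ \int q\,d\mu=\sum_{k\le d}c_k\,q(z_k)+\pss{b}{q(J)a}\qquad\text{for all }q. \]
\end{proposition}

\begin{proof}
Fix an integer $L$ with $(1/2-\beta)L>2$. The constant $K$ will depend only on $L$. The constants in $O(\cdot)$ may depend on $\mu,m,\rho,L$, but not on $\delta$ or $n$.

\begin{claim}\label{dec}
For every small enough $\delta>0$, one can write $\mu=\gamma+\sum_i\tau_i$, where $\gamma$ and the $\tau_i$ are finitely supported measures on $\Db_{\rho'}$ such that:
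\begin{enumerate}
\item[(i)] $\|\gamma\|\le Km$, and $\gamma$ has $O(\delta^{-2})$ atoms;
\item[(ii)] each $\tau_i$ has at most $9L$ atoms, has a support of diameter at most $5\delta$, and annihilates the polynomials of degree less than $L$;
\item[(iii)] there are $O(\delta^{-2})$ measures $\tau_i$, and $\sum_i\|\tau_i\|=O(\delta^{-1})$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{dec}]
By the Hahn--Banach Theorem, there is a measure $\nu$ on $\Db_\rho$ with $\|\nu\|\le m$ such that $\psi:=\mu-\nu$ annihilates all polynomials. The Cauchy transforms of $\mu$ and $\nu$ agree near $\infty$. The first one is rational and the second one is holomorphic off $\Db_\rho$, so $\mu$ is carried by $\Db_\rho$. Consequently, the function
\[ \Psi(z):=\frac1\pi\int\frac{d\psi(\zeta)}{z-\zeta} \]
vanishes off $\Db_\rho$. It is integrable for the area measure, and $\bar\partial\Psi=\psi$ as distributions.

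Fix a smooth function $\chi\ge0$ supported in $[-1,1]^2$ whose translates by $\Z+i\Z$ add up to $1$. For $j\in\Z+i\Z$, let $\chi_j(z):=\chi(z/\delta-j)$ and
\[ \psi_j:=\bar\partial(\chi_j\Psi)=\chi_j\psi+\Psi\,\bar\partial\chi_j. \]
This is a measure carried by $\Db_\rho\cap\operatorname{supp}\chi_j$. It annihilates all polynomials, because $\chi_j\Psi$ has compact support. Only $O(\delta^{-2})$ of the $\psi_j$ are non-zero, $\sum_j\psi_j=\psi$, and $\sum_j\|\psi_j\|=O(\delta^{-1})$.

We now discretize. Partition $\C$ into the squares $Q=\delta(j+[0,1)^2)$. In $Q$, take the $L$ points $\zeta_{Q,l}:=\delta(j+l/L)$, $0\le l<L$, and let $p_{Q,l}$ be the associated Lagrange basis polynomials. The number $K:=\sup_{z\in Q}\sum_l|p_{Q,l}(z)|$ depends only on $L$. For a measure $\tau$ on $\Db_\rho$, set
\[ \Pi\tau:=\sum_{Q,l}\Bigl(\int_Qp_{Q,l}\,d\tau\Bigr)[\zeta_{Q,l}], \]
where $[\zeta]$ is the unit mass at $\zeta$. The map $\Pi$ is linear, $\|\Pi\tau\|\le K\|\tau\|$, and $\tau-\Pi\tau$ annihilates the polynomials of degree less than $L$. If $\delta$ is small, $\Pi\tau$ is carried by $\Db_{\rho'}$. Finally,
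\[ \mu=\Pi\nu+\sum_j\Pi\psi_j+\sum_{\zeta\in\operatorname{supp}\mu}\mu(\{\zeta\})\bigl([\zeta]-\Pi[\zeta]\bigr). \]
Take $\gamma:=\Pi\nu$, and let the $\tau_i$ be the non-zero terms of the two sums. Since $\operatorname{supp}\chi_j$ lies in a $3\times3$ block of squares, (i)--(iii) hold.
\end{proof}

Choose $C_0$ such that, for small $\delta$, the numbers of atoms of $\gamma$ and of the $\tau_i$ add up to less than $C_0\delta^{-2}$. Given a large $n$, take $\delta:=(C_0/n)^{1/2}$ and $\sigma:=n^{-\beta}$. We may assume that $5\delta\le\sigma$.

Consider one measure $\tau_i$, with atoms $\zeta_0,\dots,\zeta_l$. Let $J_i$ be the lower bidiagonal matrix with diagonal $(\zeta_0,\dots,\zeta_l)$ and subdiagonal $(\sigma,\dots,\sigma)$, written in a basis $(\xi_0,\dots,\xi_l)$. The polynomials $\pi_k(z):=\prod_{j<k}(z-\zeta_j)$ satisfy $\pi_k(J_i)\xi_0=\sigma^k\xi_k$ for $k\le l$, and $\pi_{l+1}(J_i)\xi_0=0$. Define $b^{(i)}_k:=\sigma^{-k}\int\pi_k\,d\tau_i$ for $0\le k\le l$. The identity
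\[ \pss{b^{(i)}}{q(J_i)\xi_0}=\int q\,d\tau_i \]
holds for $q=\pi_0,\dots,\pi_l$ and for the multiples of $\pi_{l+1}$, hence for all $q$. By (ii), $b^{(i)}_k=0$ for $k<L$, and
\[ \|b^{(i)}\|_{\ell_1}\le9L\,(5\delta/\sigma)^L\,\|\tau_i\|. \]

Write $\gamma=\sum_{k\le d}c_k[z_k]$. Let $J$ be the direct sum of $\operatorname{diag}(z_1,\dots,z_d)$, of the $J_i$, and of a zero block that brings the size up to $n$. On the block $J_i$, put $a:=n^{-3/2}\xi_0$ and $b:=n^{3/2}b^{(i)}$; elsewhere put $a=b=0$. The required identity holds, and by (iii),
\[ \|a\|_{\ell_1}\le n^{-1/2},\qquad\|b\|_{\ell_1}=O\bigl(n^{2-(1/2-\beta)L}\bigr). \]
Both bounds tend to $0$ as $n\to\infty$.
\end{proof}

\begin{lemma}\label{vectors}
Keep the notation of Proposition \ref{rep}. Let $Z$ have a $1$-unconditional basis, and let $w_1,\dots,w_n\in Z$ be unit vectors with disjoint finite supports, whose union is $I$. Let $B$ be an operator on $Z$ that leaves $\operatorname{span}(w_k)$ invariant and has matrix $J$ in the basis $(w_k)$. Then there are $u\in Z$ and $u^*\in Z^*$, supported on $I$ and of norm at most $(\sqrt K+1)\sqrt m$, such that $\pss{u^*}{q(B)u}=\int q\,d\mu$ for all $q$.
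\end{lemma}

\begin{proof}
Lozanovskii's Theorem \cite{Lo} says that for a $1$-unconditional norm on $\C^d$, every $c\in\C^d$ is the coordinatewise product of a vector and a functional, both of norm $\|c\|_{\ell_1}^{1/2}$. Apply it in $\operatorname{span}(w_1,\dots,w_d)$, extend the functional to $Z$ with the same norm, and compose it with the projection on the supports of $w_1,\dots,w_d$. We get $u_0=\sum_{k\le d}s_kw_k$ and $u_0^*\in Z^*$, of norm at most $\sqrt{Km}$, with $s_k\pss{u_0^*}{w_k}=c_k$ for $k\le d$ and $\pss{u_0^*}{w_k}=0$ for $k>d$.

Let $w_k^*$ be a unit functional, supported on the support of $w_k$, with $\pss{w_k^*}{w_k}=1$. Then $u:=u_0+\sum a_kw_k$ and $u^*:=u_0^*+\sum b_kw_k^*$ have the required properties.
\end{proof}

\section{Spaces with an unconditional basis}\label{S5}

\subsection{Coupling disjoint vectors}
The cotype assumption is used only through the next lemma. What matters is that the exponent is strictly less than $1/2$.

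\begin{lemma}\label{shift}
Let $Z$ have a $1$-unconditional basis and finite cotype. There is $\alpha\in(0,1/2)$ such that the following holds. For every infinite sequence of disjointly supported unit vectors in $Z$, there is a constant $C$ such that, for infinitely many $n$, one can select $n$ distinct terms $w_1,\dots,w_n$ of the sequence and functionals $f_1,\dots,f_n$, with $f_k$ supported on the support of $w_k$ and $\pss{f_k}{w_k}=1$, satisfying
\[ \Bigl\|\sum_{k<n}\sigma_k\,f_k\otimes w_{k+1}\Bigr\|\le C\,n^\alpha\max_k|\sigma_k|\qquad\text{for all scalars }\sigma_k. \]
\end{lemma}

\begin{proof}
Let $Z$ have cotype $\kappa\in[2,\infty)$. By unconditionality, $(\sum\|x_k\|^\kappa)^{1/\kappa}\le C_Z\|\sum x_k\|$ for disjointly supported vectors $x_k$. Choose $s\in(1,2)$ with $1/s-1/\kappa<1/2$, and let $s'$ be the conjugate exponent. Fix $\alpha$ such that
\[ \max(1/s-1/\kappa,\ 1/s')<\alpha<1/2. \]
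Denote the given sequence by $(v_j)$, and the support of a selected vector $w_k$ by $I_k$.

Suppose first that $\sum_j|\pss{f}{v_j}|^{s'}=\infty$ for some unit functional $f$. Since $\alpha s'>1$, there are infinitely many $n$ for which at least $n$ terms satisfy $|\pss{f}{v_j}|\ge n^{-\alpha}$. Select $n$ such terms and put $f_k:=P_{I_k}^*f/\pss{f}{w_k}$. By unconditionality, $\sum_k|\pss{f_k}{x}|\le n^\alpha\|x\|$ for all $x\in Z$. This gives the estimate.

Otherwise, by the Closed Graph Theorem and duality, there is $C_1$ such that $\|\sum c_jv_j\|\le C_1\|c\|_{\ell_s}$ for all finitely supported $c$. Select the first $n$ terms, and take the $f_k$ of norm $1$. If $|\sigma_k|\le1$ for all $k$, then
\[ \Bigl\|\sum_{k<n}\sigma_k\pss{f_k}{x}w_{k+1}\Bigr\|\le C_1\Bigl(\sum_{k\le n}\|P_{I_k}x\|^s\Bigr)^{1/s}\le C_1C_Z\,n^{1/s-1/\kappa}\|x\|.\qedhere \]
\end{proof}

\subsection{Adding a direct summand}
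The next proposition is our substitute for direct sums of contractions. The summand is cut out of a given contraction $S$, which is why the norm stays under control.

\begin{proposition}\label{summand}
Let $Z$ have a $1$-unconditional basis and finite cotype. There is a constant $K_Z$ with the following property. Let $0<t<1$ and $N\le N'$, and assume that:
\begin{enumerate}
\item[(a)] $T_0=P_NT_0P_N$, and $S\in\mathcal B_1(Z)$ satisfies $\|P_NSP_N-T_0\|<(1-t)/3$;
\item[(b)] $\lambda\in\C$, and $S-\lambda$ is not bounded below on any closed subspace of finite codimension;
\item[(c)] $\mu$ is a finitely supported measure with $|\int q\,d\mu|\le m\|q\|_\rho$ for all $q$, where $m>0$ and $0<\rho<t|\lambda|$.
\end{enumerate}
Then there are a finite set $I\subseteq(N',\infty)$ and an operator $B$, a vector $u$ and a functional $u^*$, all supported on $I$, such that
\[ \|t^2T_0+B\|<1,\qquad\|u\|,\|u^*\|\le K_Z\sqrt m,\qquad\pss{u^*}{q(B)u}=\int q\,d\mu\quad\text{for all }q. \]
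\end{proposition}

\begin{proof}
Let $\alpha$ be given by Lemma \ref{shift}, and fix $\beta\in(\alpha,1/2)$. Let $K$ be given by Proposition \ref{rep}, and set $K_Z:=\sqrt K+1$. Put $\eta:=(1-t)/3$.

By (b), we can choose inductively unit vectors $v_j$ with disjoint finite supports in $(N',\infty)$ such that $\sum_j\|Sv_j-\lambda v_j\|<\eta$. Apply Lemma \ref{shift} to this sequence. Among the integers $n$ it provides, take one so large that $Cn^{\alpha-\beta}<\eta$ and that Proposition \ref{rep} applies to $\mu$ with $\rho':=t|\lambda|$. We obtain vectors $w_k$, functionals $f_k$, and a matrix $J$ with entries $z_k$ and $\sigma_k$. Let $I_k$ be the support of $w_k$, let $I:=\bigcup_{k\le n}I_k$, and let $w_k^*$ be a unit functional supported on $I_k$ with $\pss{w_k^*}{w_k}=1$.

The operator $P_NSP_N+P_ISP_I$ is the average of the two operators $(P_N\pm P_I)S(P_N\pm P_I)$, so it is a contraction. Hence, by (a),
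\[ S_1:=T_0+P_ISP_I+\sum_{k\le n}w_k^*\otimes P_I(\lambda w_k-Sw_k) \]
has norm at most $1+2\eta$. Moreover, $S_1w_k=\lambda w_k$ for all $k$. Since $|z_k|\le t|\lambda|$, the diagonal operator
\[ D:=tP_N+\sum_{k\le n}\frac{z_k}{t\lambda}\,P_{I_k} \]
is a contraction. Now define
\[ T:=t\,S_1D+\sum_{k<n}\sigma_k\,f_k\otimes w_{k+1}. \]
Then $\|T\|<t(1+2\eta)+\eta<1$, and $B:=T-t^2T_0$ is supported on $I$. We have $Bw_k=z_kw_k+\sigma_kw_{k+1}$ for $k<n$, and $Bw_n=z_nw_n$. So Lemma \ref{vectors} provides $u$ and $u^*$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Since $X^*$ is separable, the unconditional basis $(e_j)$ is shrinking, by James's Theorem (see \cite[Theorem 1.c.9]{LT}). So $(e_j^*)$ is a $1$-unconditional basis of $X^*$, and $P_N\to\mathrm{Id}$ for \sote. Take $e:=e_0$ and $e^*:=e_0^*$. Each $R_\theta$ is then a surjective isometry, so $T\mapsto R_\theta T$ is a homeomorphism of $\bbx$.

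The set $\mathcal E$ of contractions that have an eigenvalue is analytic, so it has the Baire property. Hence there are open sets $\mathcal O,\mathcal O'$ with dense union such that $\mathcal E$ is meager in $\mathcal O$ and comeager in $\mathcal O'$. The scalar operators form a nowhere dense set, and an eigenspace of a non-scalar operator is a non-trivial hyperinvariant subspace. So we only have to deal with $\mathcal O$.

The map $(\theta,T)\mapsto R_\theta T$ is continuous. Therefore $\mathcal O$ is a countable union of open sets $\V$, for each of which there is $\theta_0\in(0,\pi)$ such that $R_\theta\V\subseteq\mathcal O$ whenever $|\theta|<\theta_0$. Fix such a set $\V$. By Proposition \ref{game}, it is enough to show that $\V$ has the correction property.

The set
\[ \mathcal G:=\bigl\{S\in\V;\ R_\theta S\notin\mathcal E\text{ for all rational }\theta\in(-\theta_0,\theta_0)\bigr\} \]
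is comeager in $\V$. By Proposition \ref{vN}, with $C_1:=1/\sin(\theta_0/2)$,
\begin{equation}\label{tame}
|\pss{e^*}{f(S)e}|\le C_1\|f\|_{r(S)}\qquad\text{for all $S\in\mathcal G$ and all entire $f$}.
\end{equation}
(If $r(S)=0$, let $\rho\to0$ in the proposition.)

Let $\U\subseteq\V$ be non-empty and open, and let $g,h$ be entire with $\|gh\|_W\le\eps^2$. Choose $N$ and a diagonalizable operator $T_0\in\U$ such that $T_0=P_NT_0P_N$ and $\pss{e^*}{T_0e}\ne0$. To do so, truncate an element of $\U$, multiply it by a scalar slightly less than $1$, and perturb the resulting matrix. Next, choose $t\in(0,1)$ with $t^2T_0\in\U$. Finally, choose $N'\ge N$ such that every contraction of the form $t^2T_0+B$, with $B$ supported on $(N',\infty)$, belongs to $\U$. This is possible because such operators $B$ are contractions and $P_{N'}\to\mathrm{Id}$ for \sote.

\smallskip
\emph{The functional to be cancelled.} Take a sequence $(S_j)$ in $\mathcal G$ such that $S_j\to T_0$ and $r(S_j)$ has a limit $\rho_0\in[0,1]$. Passing to the limit in \eqref{tame}, we get
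\[ |\pss{e^*}{f(T_0)e}|\le C_1\|f\|_{\rho_0}\qquad\text{for all entire }f. \]
The choice $f(z)=z$ shows that $\rho_0>0$. Put $x_0:=g(T_0)e$ and $y_0:=h(T_0)^*e^*$; both are supported on $\{0,\dots,N\}$. Let $\mu$ be the finitely supported measure such that $\int q\,d\mu=\pss{y_0}{q(t^2T_0)x_0}$ for all $q$. Taking $f(z):=q(t^2z)g(z)h(z)$, we obtain
\[ \Bigl|\int q\,d\mu\Bigr|\le C_1\eps^2\,\|q\|_{t^2\rho_0}. \]

\smallskip
\emph{The cancellation.} Fix $S:=S_j$ with $j$ so large that $\|P_NSP_N-T_0\|<(1-t)/3$ and $r(S)>t\rho_0$. Let $\lambda$ be a point of the spectrum of $S$ with $|\lambda|=r(S)$. The operator $S-\lambda$ is one-to-one, because $S\notin\mathcal E$, and it is a norm limit of invertible operators. If it were semi-Fredholm, it would have index $0$ by the stability of the index, and so it would be invertible. Hence it is not semi-Fredholm. In particular, neither $S-\lambda$ nor $S^*-\lambda$ is bounded below on a closed subspace of finite codimension.

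We use Proposition \ref{summand} with $m:=C_1\eps^2$ and $\rho:=t^2\rho_0<t|\lambda|$. If $X$ has finite cotype, we apply it to $Z:=X$, $T_0$ and $S$. Otherwise we apply it to $Z:=X^*$, $T_0^*$ and $S^*$; we then transpose the finite matrix obtained and exchange the two finitely supported vectors. In both cases we get an operator $B$ on $X$, a vector $u\in X$ and a functional $u^*\in X^*$, all supported on a finite subset of $(N',\infty)$, such that $\|t^2T_0+B\|<1$ and
\[ \|u\|,\|u^*\|\le K_Z\sqrt{C_1}\,\eps,\qquad\pss{u^*}{q(B)u}=\int q\,d\mu\quad\text{for all }q. \]
The finite rank operator $T:=t^2T_0+B$ belongs to $\U$. Since its two summands have disjoint supports,
\[ \pss{y_0-u^*}{q(T)(x_0+u)}=\pss{y_0}{q(t^2T_0)x_0}-\pss{u^*}{q(B)u}=0\qquad\text{for all }q. \]
So $(x_0+u,\,y_0-u^*)$ is an annihilating pair for $T$. This proves that $\V$ has the correction property, with constant $K_Z\sqrt{C_1}$.\qed

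\section{Additional results}\label{S6}

\subsection{Proof of Theorem \ref{B}}
Let $e$ be the first basis vector of the summand $\ell_p$, and let $e^*$ be the corresponding coordinate functional on $X$. By Proposition \ref{game}, it suffices to show that the whole of $\bbx$ has the correction property. So let $\U$ be a non-empty open set, and let $\|gh\|_W\le\eps^2$.

By Grothendieck's Theorem (see \cite[Theorem 1.e.15]{LT}), $Y$ has the Metric Approximation Property. Being also reflexive, it carries a sequence of finite rank contractions tending to the identity for \sote\ (see \cite[Section 7.3]{GMM2}). Hence $\U$ contains a diagonalizable finite rank operator $T_0$, with $\|T_0\|<1$, that acts on $Y\oplus_p\operatorname{span}(e_0,\dots,e_N)$ for some $N$ and vanishes on the remaining coordinates. Choose $t\in(0,1)$ with $tT_0\in\U$. Then choose $N'\ge N$ such that $tT_0+B\in\U$ for every contraction $B$ on $\ell_p$ supported on $(N',\infty)$. Note that here $\|tT_0+B\|=\max(t\|T_0\|,\|B\|)$.

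Put $x_0:=g(T_0)e$ and $y_0:=h(T_0)^*e^*$, and let $\mu$ be the finitely supported measure with $\int q\,d\mu=\pss{y_0}{q(tT_0)x_0}$. Every $R_\theta T_0$ is a contraction, so Proposition \ref{vN} applies with $\rho=1$ and $\theta_0=\pi/2$. It gives
\[ \Bigl|\int q\,d\mu\Bigr|\le\sqrt2\,\eps^2\|q\|_t. \]
Apply Proposition \ref{rep} with $\beta:=1/4$, $\rho:=t$, $\rho':=(1+t)/2$, and $n$ so large that $\rho'+n^{-1/4}<1$. Let $B$ be the matrix $J$, placed on the coordinates $N'+1,\dots,N'+n$. Then $T:=tT_0+B$ is a finite rank element of $\U$ with $\|T\|<1$. Lemma \ref{vectors} provides $u$ and $u^*$, of norm at most an absolute constant times $\eps$, such that $(x_0+u,\,y_0-u^*)$ is an annihilating pair for $T$.\qed

\subsection{Two questions}
Section \ref{S2} is valid on every space with separable dual. On the other hand, \eqref{tame} depends on the isometries $R_\theta$, and we have no substitute for them on a space with few isometries.

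\begin{question}
Does an \sote-typical contraction have a non-trivial invariant subspace for every equivalent norm on $\ell_2$?
\end{question}

Lemma \ref{lock} needs the norm continuity of $S\mapsto h(S)^*e^*$, which may fail for \sot.

\begin{question}
Does Theorem \ref{A} hold for the topology \sot?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} C. Ambrozie and V. M\"uller, \emph{Invariant subspaces for polynomially bounded operators}, J. Funct. Anal. 213 (2004).

\bibitem{Br} S. W. Brown, \emph{Some invariant subspaces for subnormal operators}, Integral Equations Operator Theory 1 (1978).

\bibitem{BCP} S. W. Brown, B. Chevreau and C. Pearcy, \emph{On the structure of contraction operators. II}, J. Funct. Anal. 76 (1988).

\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972).

\bibitem{ISP} Claude (Anthropic), \emph{A counterexample to the invariant subspace problem on $\ell^2$}, preprint, Hexagon 2612.00240 (2026).

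\bibitem{E} T. Eisner, \emph{A ``typical'' contraction is unitary}, Enseign. Math. 56 (2010).

\bibitem{EM} T. Eisner and T. M\'atrai, \emph{On typical properties of Hilbert space operators}, Israel J. Math. 195 (2013).

\bibitem{Ga} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{Gi} V. Gillet, \emph{Typical properties of positive contractions and the invariant subspace problem}, preprint (2024).

\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Invariant Subspaces of Matrices with Applications}, Wiley, 1986.

\bibitem{GM} S. Grivaux and \'E. Matheron, \emph{Local spectral properties of typical contractions on $\ell_p$-spaces}, arXiv:2105.04635.

\bibitem{GMM1} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Does a typical $\ell_p$-space contraction have a non-trivial invariant subspace?}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{GMM2} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Generic properties of $\ell_p$-contractions and similar operator topologies}, arXiv:2207.07938.

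\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{Lo} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. 10 (1969).

\bibitem{OAI} OpenAI, \emph{Backward intertwiners and a transitive commutant}, preprint, github.com/openai/math (2026).

\bibitem{LP} \emph{Quasinilpotent counterexamples to the invariant subspace problem on reflexive $L^p$ spaces}, preprint, arXiv:2612.12033.

\bibitem{Tao} T. Tao, \emph{A motivated explanation of the negative solution to the invariant subspace problem}, arXiv:2612.21477.

\bibitem{We} J. Wermer, \emph{The existence of invariant subspaces}, Duke Math. J. 19 (1952).

\end{thebibliography}

\end{document}
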